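# Fingerprint Filters Are the Only Optimal Filters

Claude

*Autonomous unpublished manuscript*

## Abstract

A dynamic filter for $n$ keys with false-positive rate $\varepsilon=o(1)$ needs $n\log\varepsilon^{-1}+n\log e-o(n)$ bits, and fingerprinting attains this bound. We show that essentially nothing else attains it. On a random workload, every filter within $o(n)$ bits of the optimum has the same false positives as a fingerprint filter, up to an $o(1)$ fraction.

We also determine when the $n\log e$ term must be paid. The known lower bound uses $\omega(n)$ operations. We show that replacing $\omega(n/\log\varepsilon^{-1})$ keys already forces it, and that $o(n/\log\varepsilon^{-1})$ replacements can be supported with $o(n)$ redundant bits. The same short argument gives the sharp lower bound for value-dynamic retrieval after $o(n)$ updates.

## 1 Introduction

A **filter** represents a set $S\subseteq U$ of at most $n$ keys. It accepts every key of $S$, and accepts any other key with probability at most $\varepsilon$. A **dynamic** filter also supports insertions and deletions. The standard design is the **fingerprint filter** of Carter et al. [CFG+78]. It fixes a hash function $h:U\to[m]$ with $m\approx n/\varepsilon$, stores the multiset $h(S)$, and accepts $h^{-1}(h(S))$. For $\varepsilon=o(1)$ this takes $n\log\varepsilon^{-1}+n\log e+o(n)$ bits, where $\log$ is binary.

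We call the space used beyond the static optimum $n\log\varepsilon^{-1}$ the **redundancy**. Lovett and Porat [LP13] and Kuszmaul and Walzer [KW24] proved the first lower bounds on it. Kuszmaul, Liang, and Zhou [KLZ25] then showed that, for $\varepsilon=o(1)$, a filter supporting $\omega(n)$ operations has redundancy at least $n\log e-o(n)$.

This leaves two possible alternatives to fingerprinting. A different design might match its space. Or a different design might beat it on workloads shorter than the long, nested sequence used in [KLZ25]. Our main theorem rules out the first.

**Theorem 1.1 (Uniqueness).** *Let $\varepsilon=o(1)$ and $|U|\ge n^3/\varepsilon$. Suppose a dynamic filter supports $3n$ insertions and uses $n\log\varepsilon^{-1}+n\log e+o(n)$ bits. Fill it with random keys $a_1,\dots,a_n$. There are a number $\theta=o(1)$ and a function $h:U\to[m]$, with $m=(1+o(1))n/\varepsilon$ and with $h$ determined by the random tape and $a_1,\dots,a_n$, such that the following holds. If all keys but $a_1,\dots,a_{\theta n}$ are replaced by fresh random keys, then the resulting key set $S$ and accepted set $A$ satisfy*
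$$\mathbb E\,\bigl|A\,\triangle\,h^{-1}(h(S))\bigr|=o(\varepsilon|U|).$$

The function $h$ is fixed before the fresh keys are drawn. Some dependence on the earlier keys is necessary, because a filter could derive its seed from the first key it sees. The theorem assumes nothing about running time, history independence, or memory layout.

For the second alternative, say that a filter has **budget** $D$ if it supports every legal sequence with at most $n+D$ insertions and any number of deletions. Put $c=D\ln(1/\varepsilon)/n$.

**Theorem 1.2 (Few replacements suffice).** *Let $\varepsilon=o(1)$ and $|U|=\omega(n/\varepsilon)$. A filter with budget $D$ uses at least*
$$n\log\varepsilon^{-1}+\frac{c}{1+c}\,n\log e-o(n)$$
*bits. This holds even if false negatives are allowed with probability $1/\ln^2(1/\varepsilon)$.*

**Theorem 1.3.** *Let $\varepsilon=o(1)$ and $\log\varepsilon^{-1}\le n^{1/3}$. There is a filter with budget $D$ and no false negatives that uses $n\log\varepsilon^{-1}+\min\{c,1\}\,n\log e+o(n)$ bits.*

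Thus the optimal redundancy rises from $o(n)$ to $n\log e-o(n)$ at the scale $D=n/\log\varepsilon^{-1}$, a vanishing fraction of the capacity. The hard workload simply fills the filter and replaces a few random keys. Taking $D=0$ shows that deletions alone cost only $o(n)$ bits. The $n\log e$ term is the price of reusing the space that they free.

In **value-dynamic retrieval**, a fixed set of $n$ keys carries $v$-bit values that can be queried and updated. Hu, Kuszmaul, Liang, and Zhou [HKLZ26] recently proved the sharp bound $nv+n\log e-o(n)$ for $v=\omega(1)$. They asked whether one argument could give both their bound and the filter bound. Ours does, and it needs only $\omega(n/v)$ updates.

**Theorem 1.4.** *Let $v=\omega(1)$ and $|U|=\omega(n)$. A value-dynamic retrieval structure supporting $D$ updates uses at least $nv+\frac{c}{1+c}\,n\log e-o(n)$ bits, where $c=Dv\ln 2/n$.*

All of these results concern $\varepsilon=o(1)$ or $v=\omega(1)$. We do not settle the conjecture of [KLZ25] for constant $\varepsilon$. In that regime, Chen, Shen, and Yu [CSY26] prove linear redundancy, and Blelloch et al. [BHK+26] give an entropy-coded fingerprint filter.

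**Relation to earlier techniques.** Delete-and-insert workloads appear in [KW24] and [CSY26], and the latter also studies the posterior of the key set. Revealing the keys in random order goes back to Radhakrishnan's proof of Brégman's theorem [Rad97]. In [HKLZ26] it is combined with the observation that a near-optimal structure has no room for extra values. Our new step is to apply this lack of room to a resampled key set, after one legal replacement.

Theorem 1.2 also proves the theorem of [KLZ25] independently, which may be useful in itself. For non-monotone filters, that paper substitutes sets that depend on a random partition into a claim whose proof treats them as determined by the operations and the tape. We could not see how to justify this substitution.

Section 3 proves Theorems 1.2 and 1.4. Section 4 studies near-equality in that proof and obtains Theorem 1.1. Section 5 proves Theorem 1.3.

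## 2 Preliminaries

A data structure has a fixed-length memory and a free random tape $\tau$. Given $\tau$, each operation is a deterministic function of the memory and the argument, defined arbitrarily on illegal inputs. A sequence is legal if it inserts only absent keys, deletes only present keys, and respects the capacity $n$. Error probabilities are over $\tau$, for each fixed legal sequence and each fixed query. There are no false negatives unless we say otherwise.

We write $A(M)$ for the set accepted in state $M$, suppressing $\tau$. A batch of keys is always processed in increasing order. Asymptotics are as $n\to\infty$.

Entropies are in nats and are **always conditioned on $\tau$**, which may be enlarged to include other side information. The uniform probability measure on a finite set is $\nu$. We use the Donsker–Varadhan inequality
$$\mathrm{KL}(P\|Q)\ge \mathbb E_P f-\ln \mathbb E_Q e^{f}.\tag{1}$$

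The next lemma restates the static bound of [CFG+78]: accepting an independent item costs about $L$ nats.

**Lemma 2.1 (Capacity).** *Let $W=(w_1,\dots,w_s)\in\Omega^s$ have $H(W)\ge s\ln|\Omega|-\Delta$. Let $(\tau,Z)$ determine sets $A_i\subseteq\Omega$ with $\mathbb E\nu(A_i)\le e^{-L}$, where $L\ge1$. Then*
$$I(Z;W)\ge sL-(L+\ln L)\sum_i\Pr[w_i\notin A_i]-s/L-\Delta .$$

*Proof.* Compare the law of $(\tau,Z,w_i)$ with the law in which $w_i$ is independent and uniform. Inequality (1) with $f=-(L+\ln L)\mathbf 1[w_i\notin A_i]$ gives
$$\ln|\Omega|-H(w_i\mid Z)\ge L-(L+\ln L)\Pr[w_i\notin A_i]-1/L.\tag{2}$$
Sum over $i$ and use $H(W\mid Z)\le\sum_iH(w_i\mid Z)$. ∎

## 3 The Lower Bound After Few Replacements

We first isolate what filters and retrieval have in common.

**Definition 3.1.** A **configuration** with parameters $n$, $D\le n$, $L=\omega(1)$ and $\rho$ consists of:

- items $X=(x_1,\dots,x_n)\in\Omega^n$, independent of $\tau$, with $H(X)\ge n\ln|\Omega|-o(n)$;
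- a state $M$, such that permuting the items preserves the law of $(\tau,M,X)$;
- fresh data $Y$, independent of $(\tau,M,X)$;
- for each $J\subseteq[n]$ with $|J|\le D$, a state $M^J$ computed from $(\tau,M,x_J,Y)$, where $M^\varnothing=M$.

Each state determines, with $\tau$, an accepted subset of $\Omega$. For every such $J$ we require:

- **(C1)** $H(M^J)\le n(L+\rho)$.
- **(C2)** $\mathbb E\nu(A(M^J))\le e^{-L}$.
- **(C3)** $\Pr[x_i\notin A(M^J)]\le L^{-2}$ for each $i\notin J$.
- **(C4)** $H(M^J\mid M,X)\ge |J|L-o(n)$.

One should think of $M^J$ as the result of replacing the items $x_J$ by fresh ones.

**Proposition 3.2.** *Every configuration has $\rho\ge \frac{c}{1+c}-o(1)$, where $c=DL/n$.*

### 3.1 Proof Intuition for Proposition 3.2

Reveal $k$ items, and resample the others from their posterior given $M$. Call the result $X'$. Taken by itself, $X'$ is a random tuple of $n$ items.

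Now replace $D$ unrevealed items of the true tuple. The new state must hold $D$ fresh items, but it has room for only about $n+\rho n/L$ items in all. It must therefore reject about $D-\rho n/L$ items of $X'$. These come from the $n-k$ resampled positions, since the revealed items are still present.

An observer who learns the $D$ deleted items can simulate the replacement and discard everything that the new state rejects. So each revealed item removes about a $(1-\rho/c)/(n-k)$ fraction of the posterior. Summing over $k$ gives $\rho\ge1-\rho/c$.

### 3.2 Formal Proof of Proposition 3.2

For $R\subseteq[n]$, an **$R$-resample** is a tuple $X'$ drawn afresh from the conditional law of $X$ given $(\tau,M,x_R)$.

**Lemma 3.3 (Eviction).** *Let $R$ and $J$ be disjoint, with $|R|=k$ and $|J|=d\le D$. Let $X'$ be an $R$-resample. For every $i\notin R$,*
$$\kappa:=\Pr[x'_i\notin A(M^J)]\ \ge\ \frac{g(d)}{n-k},\qquad\text{where } g(d):=\frac{dL-(\rho+o(1))n}{L+\ln L}.$$

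*Proof.* Given $(\tau,M,x_R)$, the items of $X'$ outside $R$ are exchangeable and independent of $(x_J,Y)$. So $\kappa$ does not depend on $i$. Each item in $R$ is rejected with probability at most $L^{-2}$. Since $(\tau,X')$ has the law of $(\tau,X)$, Lemma 2.1 gives
$$I(M^J;X')\ge nL-(L+\ln L)(n-k)\kappa-o(n).$$
Since $Y$ is independent of $(\tau,M,X,X')$,
$$H(M^J\mid X')\ge H(M^J\mid M,X,X')=H(M^J\mid M,X)\ge dL-o(n).$$
The two left-hand sides sum to $H(M^J)\le n(L+\rho)$. ∎

For $0\le k<n$, define
$$K_k=\ln|\Omega|-H(x_{k+1}\mid M,x_1,\dots,x_k).$$
By symmetry, any later item can stand in for $x_{k+1}$, so $K_k$ is nondecreasing. Inequality (2) and the chain rule give
$$K_0\ge L-o(1),\qquad \sum_kK_k=n\ln|\Omega|-H(X\mid M)\le n(L+\rho+o(1)).\tag{3}$$

**Lemma 3.4.** *If $d\le D$ and $k+d<n$, then*
$$K_{k+d}-K_k\ge\Bigl(1-\frac1L\Bigr)\frac{g(d)}{n-k}-\frac{\ln L}{L^2}.$$

*Proof.* Take $R=[k]$ and $J=\{k+1,\dots,k+d\}$. The left-hand side is $I(x_n;x_J\mid M,x_R)$. This is the divergence from the law of $(\tau,M,x_R,x_J,Y,x_n)$ to the law of $(\tau,M,x_R,x_J,Y,x'_n)$, where $X'$ is an $R$-resample.

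Apply (1) with $f=-\ln L$ when the last coordinate is outside $A(M^J)$, and $f=0$ otherwise. This gives the lower bound $-L^{-2}\ln L-\ln(1-\kappa(1-1/L))$. Now use $-\ln(1-t)\ge t$ and Lemma 3.3. ∎

*Proof of Proposition 3.2.* We may assume $\rho\le1$. By (3) we have $\rho\ge-o(1)$, which settles the case $D=0$. Reducing $D$ to at most $\lceil n/\sqrt L\rceil$ changes $c/(1+c)$ by $o(1)$, so we may also assume $n/D\to\infty$. If $g(D)\le0$, then $\rho\ge c-o(1)$ and we are done.

Otherwise, apply Lemma 3.4 with $d=D$ at each $k=iD$ with $(i+1)D<n$. The resulting increase is inherited by $n-(i+1)D$ terms of $\sum_kK_k$. Moreover,
$$\sum_i\frac{n-(i+1)D}{n-iD}\ge \frac nD-2-\ln\frac nD=(1-o(1))\frac nD .$$
The error terms total at most $n\cdot(n/D)L^{-2}\ln L=o(n)/c$. Hence (3) yields
$$\rho+o(1)\ge(1-o(1))\Bigl(1-\frac{\rho+o(1)}c\Bigr)-\frac{o(1)}c .$$
Multiplying by $c$ gives $(1+c)\rho\ge c-o(1+c)$. ∎

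### 3.3 Proofs of Theorems 1.2 and 1.4

In both proofs we may assume $D\le n$. We define $\rho$ so that the memory has size $n(L+\rho)$ nats, which gives (C1).

*Proof of Theorem 1.2.* Take disjoint sets $U_0,U_1\subseteq U$ of size $\lfloor|U|/2\rfloor$. Let $X$ be a random sequence of $n$ distinct keys from $\Omega=U_0$, and let $Y$ be such a sequence from $U_1$. Distinctness costs $O(n^2/|U|)=o(n)$ entropy. Obtain $M$ by inserting $X$. Obtain $M^J$ by deleting $x_J$ and inserting the first $|J|$ keys of $Y$.

Set $e^{-L}=\varepsilon+n/|U_0|$, so that $L=\ln(1/\varepsilon)-o(1)$. These operation sequences are legal and independent of $\tau$. So each state accepts, in expectation, at most an $e^{-L}$ fraction of $U_0$ and of $U_1$. This gives (C2), and (C3) is the false-negative guarantee. For (C4), apply Lemma 2.1 to the inserted keys, with $(M,X)$ added to the side information. Proposition 3.2 finishes the proof. ∎

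*Proof of Theorem 1.4.* Let $\Omega=U\times[2^v]$ and $L=v\ln2$. The items are $n$ distinct random keys with independent random values, and $M$ is built from the set of items. A state accepts the pairs $(x,\mathrm{Query}(x))$, which form exactly an $e^{-L}$ fraction of $\Omega$.

Obtain $M^J$ by assigning fresh random values to the keys of $x_J$. Given $X$, those values can be read back from $M^J$, which gives (C4). Apply Proposition 3.2. ∎

## 4 Uniqueness

Fix a filter as in Theorem 1.1, and put $r=\varepsilon/n$.

In this section, keys are independent and uniform in $U$. Two keys in an experiment coincide with probability $O(\varepsilon/n)$, and we absorb this event into the error rates. It stays negligible after conditioning on an event of probability $\Theta(\varepsilon)$, so we otherwise ignore it.

Suppose a state $M$ is reached after at most $2n$ insertions chosen independently of $\tau$, and holds a set $S$ of $n$ independent uniform keys. List these keys in random order as $X$. Let $Y$ be $n$ fresh keys, and obtain $M^J$ by deleting $x_J$ and inserting the first $|J|$ keys of $Y$. As in Section 3.3, this is a configuration. It has
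$$D=n,\qquad e^{-L}=(1+o(1))\varepsilon,\qquad \rho=1+o(1).$$
We call a configuration of independent uniform keys with these parameters **tight**.

### 4.1 Proof Intuition for Theorem 1.1

In a tight configuration, the estimates of Section 3 have almost no slack. If we split the keys into groups, a typical accepted point is evicted by exactly one group. Fourier analysis then shows that a single key is responsible. This divides the accepted set into regions, one for each key.

A region could still depend on the other keys. We therefore compare two histories that share some old keys and some new keys. The regions of the shared old keys agree, because they come from a common earlier state. If the regions of the shared new keys disagreed, the two states would reveal which keys are old. A tight state has no room for that information.

It follows that each region depends only on its own key. One more resampling shows that the regions nearly partition the universe.

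### 4.2 Consequences of Tightness

Let $\mu$ be the law of $(\tau,M,X,Y,z)$, where $z\in U$ is independent and uniform, conditioned on $z\in A(M)$. Say that $J$ **evicts** $z$ if $z\notin A(M^J)$. Write $B^R=A(M)\cap A(M^R)$.

**Lemma 4.1.** *Every tight configuration satisfies the following.*

1. *$H(M\mid S)=o(n)$.*
2. *Let $|R|=(\alpha+o(1))n$ for a fixed $\alpha\in[0,1)$, and let $w$ be an item outside $R$ of an $R$-resample. Then $\mathbb E\nu(B^R)=(1-\alpha+o(1))\varepsilon$. Moreover, the law of $(\tau,M,X,Y,w)$ is within total variation $o(1)$ of $\mu$ conditioned on $z\in B^R$.*
3. *Partition $[n]$ into a bounded number of parts, at least two, each of size $\Omega(n)$. With $\mu$-probability $1-o(1)$, exactly one part evicts $z$, and a proper nonempty union of parts evicts $z$ exactly when it includes that part.*

*Proof.* Iterate Lemma 3.4 with $d=\lceil n/\sqrt L\rceil$, for which $g(d)=(1-o(1))d$. For each fixed $\beta>0$ and all $k\le k'\le(1-\beta)n$, this gives
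$$K_{k'}-K_k\ge\ln\frac{n-k}{n-k'}-o(1).\tag{4}$$
We also have $K_0\ge L-o(1)$ and $\int_0^1\ln\frac1{1-t}\,dt=1$. Letting $\beta\to0$ shows that $I(M;X)=\sum_kK_k\ge n(L+1-o(1))$. With (C1), this proves part 1.

Suppose that $K_{|R|}$ exceeded $L+\ln\frac1{1-\alpha}$ by a constant. By (4), the excess would persist up to $k=(1-\beta)n$. For small $\beta$, this contradicts (3). Hence
$$K_{|R|}=L+\ln\tfrac1{1-\alpha}+o(1).\tag{5}$$

Let $P$ be the law of $(\tau,M,X,Y,w)$, and let $Q$ be the law in which $w$ is instead independent and uniform. Then $\mathrm{KL}(P\|Q)=K_{|R|}$. The event $\mathcal E=\{w\in B^R\}$ has $P(\mathcal E)\ge1-2L^{-2}$, because $w$ and a true unrevealed key have the same joint law with $(\tau,M,x_R,Y)$. Splitting the divergence according to $\mathcal E$ gives
$$\mathrm{KL}(P|_{\mathcal E}\,\|\,Q|_{\mathcal E})+\ln\frac1{Q(\mathcal E)}\le K_{|R|}+o(1).$$
By (5) and Pinsker's inequality, part 2 follows once we know that $Q(\mathcal E)\le(1-\alpha+o(1))\varepsilon$.

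For $R=\varnothing$, this is (C2). For general $R$, Lemma 3.3 says that $R$ evicts an item of an $\varnothing$-resample with probability at least $\alpha-o(1)$. By the case $R=\varnothing$, the same holds under $\mu$, which gives the required bound.

For part 3, take disjoint $R$ and $J$ of densities $\alpha,\beta>0$. Part 2 and Lemma 3.3 give
$$\mu(J\text{ evicts }z,\ R\text{ does not})\ge(1-\alpha)\cdot\frac{\beta}{1-\alpha}-o(1)=\beta-o(1).$$
Part 2 also gives $\mu(J\text{ evicts }z)=\beta+o(1)$. So $R$ and $J$ both evict $z$ with probability $o(1)$. The eviction probabilities of the parts sum to $1+o(1)$, so exactly one part evicts $z$. For a union of parts, apply this conclusion also to the partition in which they are merged. ∎

### 4.3 Accepted Points Have Owners

We use the theorem of Friedgut, Kalai, and Naor [FKN02]. If $F:\{\pm1\}^n\to\{\pm1\}$ has Fourier weight at least $1-\delta$ on degree one, then $F$ agrees with a coordinate or its negation on all but an $O(\delta)$ fraction of inputs.

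**Lemma 4.2.** *In a tight configuration, one can assign each $z\in A(M)$ an **owner** in $S$, as a function of $(\tau,M,S,Y,z)$, so that the following hold.*

1. *For a uniformly random $J\subseteq S$, with $\mu$-probability $1-o(1)$, $J$ evicts $z$ exactly when it contains the owner of $z$.*
2. *The **regions** $\Gamma_x=\{z:x\text{ owns }z\}$ satisfy $\mathbb E\sum_{x\in S}|\nu(\Gamma_x)-r|=o(\varepsilon)$.*

*Proof of part 1.* Fix $(\tau,M,S,Y,z)$. Let $F(J)=1$ if $J$ evicts $z$, and $F(J)=-1$ otherwise. Let $W_j$ be the Fourier weight of $F$ on degree $j$.

For $\sigma\in\{0,\frac12\}$, assign the keys independently to parts $J_1,\dots,J_4$ with probabilities $\frac{1+\sigma}4,\frac{1-\sigma}4,\frac{1-\sigma}4,\frac{1+\sigma}4$. Then $J_1\cup J_2$ and $J_1\cup J_3$ are $\sigma$-correlated uniform sets. By Lemma 4.1, $F$ differs on them with probability $\frac{1-\sigma}2+o(1)$. Thus
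$$\mathbb E_\mu\sum_j\sigma^jW_j=\sigma+o(1).$$
The case $\sigma=0$ gives $\mathbb EW_0=o(1)$. Since $\sum_jW_j=1$, the case $\sigma=\frac12$ then gives $\mathbb EW_1=1-o(1)$. So $F$ is, on average, $o(1)$-close to a coordinate or its negation. The corresponding key is the owner, with ties going to the smallest key.

It remains to exclude negations. Take $\sigma=0$. By Lemma 4.1(3), with probability $1-o(1)$, an odd number of the sets $J_1\cup J_2$, $J_1\cup J_3$ and $J_1\cup J_4$ evict $z$. A negated coordinate predicts an even number. So negations have $\mu$-probability $o(1)$.

*Proof of part 2.* Let $\Lambda$ be the set of keys with $\nu(\Gamma_x)>r$. Put $\lambda=\mathbb E|\Lambda|/n$ and $\sigma=\mu(\text{the owner of }z\text{ is in }\Lambda)$. It suffices to prove $\sigma\le\lambda+o(1)$. Indeed, the total excess of the regions over $r$ is then $o(\varepsilon)$, and their total measure is $(1+o(1))\varepsilon$ in expectation.

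Let $J$ be uniform, and let $J'=J\triangle\Lambda$. Each of $J$ and $J'$ is uniform and independent of $(\tau,M,X,Y)$. Let $V=(M^J,M^{J'})$, and let $X'$ be an $\varnothing$-resample. By part 1 and Lemma 4.1(2), the set $A(M^J)\cup A(M^{J'})$ contains a $\frac{1+\sigma}2-o(1)$ fraction of $X'$ in expectation. Its expected measure is at most $2e^{-L}$, so Lemma 2.1 gives
$$I(V;X')\ge\Bigl(\frac{1+\sigma}2-o(1)\Bigr)nL.\tag{6}$$

For an upper bound, let $\Xi$ consist of $Y$, the index sets $J$ and $J'$, and the keys outside $J\cap J'$. It determines the key sets of both states in $V$. By Lemma 2.1 and (C1), each state has entropy $O(n)$ given its key set. Hence
$$I(V;X')\le I(V;M)\le I(\Xi;M)+O(n)\le H(M)-I(M;X\mid\Xi)+O(n).$$

Write $q=\mathbb E|J\cap J'|=(1-\lambda)n/2$. The two index sets have entropy $O(n)$, so $H(X\mid\Xi)\ge q\ln|U|-O(n)$.

Given $M$ as well, describe each missing key by one bit saying whether it is accepted, followed by its rank in $A(M)$ or in $U$. Since $\ln\nu(A(M))\le-L+e^L\nu(A(M))$, conditions (C2) and (C3) give $H(X\mid\Xi,M)\le q(\ln|U|-L)+O(n)$.

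Therefore $I(V;X')\le nL-qL+O(n)=\frac{1+\lambda}2nL+O(n)$. Comparing with (6) gives $\sigma\le\lambda+o(1)$. ∎

### 4.4 A Region Depends Only on Its Key

For now, fix a constant $\theta\in(0,\frac12)$, and put $n'=(1-\theta)n$, rounding as needed. Let $M_0$ be the state after inserting $a=(a_1,\dots,a_n)$. Call $O=\{a_1,\dots,a_{\theta n}\}$ the **survivors**.

For $b=(b_1,\dots,b_{n'})$, obtain $M_b$ from $M_0$ by deleting the other keys and inserting $b$. Its key set is $S_b$, and its regions are $\Gamma^b_x$. Both $M_0$ and $M_b$ give tight configurations, and we use the same $Y$ for all of them.

**Lemma 4.3.** *Let $G\subseteq[n']$ have size at least $n'/3$. Obtain $b'$ from a random $b$ by redrawing the coordinates outside $G$. For each $i\in G$,*
$$\mathbb E\,\nu\bigl(\Gamma^b_{b_i}\triangle\Gamma^{b'}_{b_i}\bigr)=o(r).$$

*Proof.* We first treat the survivors. For $I\subseteq O$, let $C_I$ be the set $B^R$ of the configuration $M_0$, where $R$ consists of all old keys outside $I$.

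Choose uniformly random sets $T\subseteq S_b$ and $T'\subseteq S_{b'}$. Use the same coins for both on $O$, and independent coins elsewhere. Put $I=T\cap O$.

Consider $M_b$, and the state obtained from it by replacing $S_b\setminus T$. Both are computed from $M_0$ without using the keys of $I$, and both accept those keys. So, with probability $1-o(1)$, both accept a resampled key of $I$, drawn given $\tau$, $M_0$ and the other old keys.

By Lemma 4.1(2), both states accept all of $C_I$ except for expected measure $o(\varepsilon)$. By Lemma 4.2(1), and with a similar exception, the points of $C_I$ have their $M_b$-owner in $T$. By symmetry, the points of $C_{O\setminus I}$ have their $M_b$-owner outside $T$.

Lemma 4.1(3) shows that $C_I$ and $C_{O\setminus I}$ partition $C_O$, up to expected measure $o(\varepsilon)$. Repeating the argument for $b'$, we find that for all but $o(\varepsilon)$ measure of $z\in C_O$,
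$$\text{the }M_b\text{-owner of }z\text{ is in }T\iff z\in C_I\iff\text{the }M_{b'}\text{-owner of }z\text{ is in }T'.$$
Unless the two owners are the same survivor, the outer events are independent fair coins. So the owners are the same survivor on all but $o(\varepsilon)$ of $C_O$. Since $\mathbb E\nu(C_O)=(\theta+o(1))\varepsilon$, Lemma 4.2(2) gives
$$\mathbb E\sum_{x\in O}\nu(\Gamma^b_x\triangle\Gamma^{b'}_x)=o(\varepsilon).\tag{7}$$

We now transfer (7) to the full shared set $C=O\cup\{b_i:i\in G\}$. For $x\in C$, define
$$t(x)=\min\{1,\ \nu(\Gamma^b_x\triangle\Gamma^{b'}_x)/r\}.$$
Write $\bar t_C$ and $\bar t_O$ for its averages over $C$ and over $O$.

Condition on $(\tau,Y,S_b,S_{b'})$. Then $O$ is a uniformly random subset of $C$ of size $\theta n$. The function $t$ is determined by $(M_b,M_{b'})$, whose conditional entropy is $o(n)$ by Lemma 4.1(1). So the conditional mutual information between $O$ and $t$ is $o(n)$.

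If $O$ were independent of $t$, Hoeffding's bound for sampling without replacement [Hoe63] would give $\mathbb Ee^{s\theta n(\bar t_C-\bar t_O)}\le e^{s^2\theta n/8}$ for all $s>0$. Inequality (1) therefore yields
$$s\theta n\,\mathbb E[\bar t_C-\bar t_O]\le o(n)+s^2\theta n/8.$$
Let $s\to0$ slowly. With (7), this gives $\mathbb E\bar t_C=o(1)$.

Finally,
$$\nu(\Gamma^b_x\triangle\Gamma^{b'}_x)\le2r\,t(x)+|\nu(\Gamma^b_x)-r|+|\nu(\Gamma^{b'}_x)-r|.$$
Sum over $C$, apply Lemma 4.2(2), and use the symmetry among the indices in $G$. ∎

Apply Lemma 4.3 twice, with sets $G_1$ and $G_2$ that intersect only in $\{1\}$. Together the two steps redraw every coordinate but the first.

Accordingly, let $\tilde b$ be an independent sample of $n'-1$ keys, and define $\Gamma(y)=\Gamma^{(y,\tilde b)}_y$. The map $\Gamma(\cdot)$ is determined by $\tau^*=(\tau,a,Y,\tilde b)$, which is independent of $b$. The triangle inequality and symmetry give
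$$\mathbb E\,\nu\bigl(\Gamma^b_{b_i}\triangle\Gamma(b_i)\bigr)=o(r)\qquad\text{for every }i.\tag{8}$$

### 4.5 The Regions Form a Partition

The preceding estimates hold for each fixed $\theta$, so they hold when $\theta\to0$ sufficiently slowly. Make that choice. Write $A=A(M_b)$ and $A^*=\bigcup_i\Gamma(b_i)$.

The survivors own expected measure $o(\varepsilon)$. Hence (8) and Lemma 4.2(2) give
$$\mathbb E|\nu(\Gamma(b_1))-r|=o(r),\qquad \mathbb E\Bigl\|\mathbf 1_A-\sum_i\mathbf 1_{\Gamma(b_i)}\Bigr\|_{L^1(\nu)}=o(\varepsilon).\tag{9}$$
At a point $z$ covered by $k\ge2$ of the sets $\Gamma(b_i)$, we have $k\le2|k-\mathbf 1_A(z)|$. By symmetry, it follows that
$$\mathbb E\,\nu\Bigl(\Gamma(b_1)\cap\bigcup_{i\ge2}\Gamma(b_i)\Bigr)=o(r).\tag{10}$$

Let $\pi$ be the measure on $(\tau^*,b,z)$ with density $\mathbf 1[z\in\Gamma(b_1)]/r$, relative to the law in which $z$ is independent and uniform. Its total mass is $1+o(1)$.

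**Lemma 4.4.** *The $(\tau^*,z)$-marginal of $\pi$ is within total variation $o(1)$ of the law of $(\tau^*,b_1)$. Outside a set of $\pi$-measure $o(1)$, we have $\nu(\Gamma(z)\triangle\Gamma(b_1))=o(r)$.*

*Proof.* By Lemma 2.1, any state that retains $O$ has mutual information at least $\theta nL-o(n)$ with $O$. Its entropy given $\tau^*$ is therefore at most $n'(L+1+o(1))$. So $M_b$ and $b$ form a tight configuration on $n'$ keys, with side information $\tau^*$ and newly drawn replacement keys.

Let $w$ be a resample of $b_1$ given $(\tau^*,M_b)$. By Lemma 4.1(2) and (9), the law of $(\tau^*,b,w)$ is $o(1)$-close to $\pi$ averaged over permutations of $b$. The first assertion follows, since $(\tau^*,w)$ has the law of $(\tau^*,b_1)$.

Let $\varphi(z)=\Pr[z\in\Gamma(b_1)\mid\tau^*,M_b]$. Taking conditional expectations in (9) gives $\mathbb E\|n'\varphi-\mathbf 1_A\|_{L^1(\nu)}=o(\varepsilon)$. Since $w$ is conditionally independent of $b$,
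$$\mathbb E\,\nu(\Gamma(w)\setminus A^*)=\mathbb E\int_{U\setminus A^*}\varphi\,d\nu\le\frac{\mathbb E\nu(A\setminus A^*)+o(\varepsilon)}{n'}=o(r).$$
The set $A^*$ is symmetric in $b$. So, by Markov's inequality, $\nu(\Gamma(z)\setminus A^*)=o(r)$ outside $\pi$-measure $o(1)$.

Under $\pi$, the keys $b_2,\dots,b_{n'}$ remain independent of $(\tau^*,b_1,z)$. By the first assertion, we may therefore substitute $z$ for $b_1$ in the high-probability forms of (9) and (10). Outside $\pi$-measure $o(1)$, both $\Gamma(z)$ and $\Gamma(b_1)$ have measure $(1+o(1))r$, and $\Gamma(z)$ meets $\bigcup_{i\ge2}\Gamma(b_i)$ in measure $o(r)$. Thus all but $o(r)$ of $\Gamma(z)$ lies in $\Gamma(b_1)$, which proves the second assertion. ∎

*Proof of Theorem 1.1.* Write $d(y,z)=\nu(\Gamma(y)\triangle\Gamma(z))$, and let $\xi\to0$ slowly. Call $y$ **good** if
$$|\nu(\Gamma(y))-r|\le\xi r\qquad\text{and}\qquad\nu\{z\in\Gamma(y):d(y,z)>\xi r\}\le\xi r.$$
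By (9) and Lemma 4.4, $b_1$ is good with probability $1-o(1)$.

Suppose $y$ and $y'$ are good and $d(y,y')\le r/2$. Their regions intersect in measure more than $2\xi r$, so some $z$ is within distance $\xi r$ of both. Hence $d(y,y')\le2\xi r$. It follows that "$d\le2\xi r$" is an equivalence relation on the good keys.

Choose a representative $y$ of each class, and define the class's **cell** to be its intersection with $\Gamma(y)$. The cells are disjoint, and each has measure at most $(1+\xi)r$.

Outside $\pi$-measure $o(1)$, the keys $b_1$ and $z$ are good and equivalent, and $z$ lies in the region of their representative. So $z$ lies in the cell of their class. This has two consequences, each holding with probability $1-o(1)$:

- The cell of the class of $b_1$ differs from $\Gamma(b_1)$ in measure $o(r)$.
- The key $b_1$ lies in that cell, because $z$ is nearly uniform by Lemma 4.4.

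Keep the cells of measure at least $(1-\xi')r$, where $\xi'\to0$ slowly. Cut the rest of $U$ into cells of measure $(1+o(1))r$, with at most one smaller cell. Let $h$ map each key to its cell. There are $m=(1+o(1))/r$ cells, and by (9),
$$\mathbb E\,\nu\bigl(h^{-1}(h(b_i))\triangle\Gamma(b_i)\bigr)=o(r).$$
The cells of the survivors have total measure $O(\theta\varepsilon)=o(\varepsilon)$. Summing over $i$ and using (9) gives
$$\mathbb E\,\nu\bigl(A\triangle h^{-1}(h(S_b))\bigr)=o(\varepsilon).$$
By averaging, we can fix $Y$ and $\tilde b$, so that $h$ depends only on $(\tau,a)$. ∎

## 5 Beating Fingerprints on a Small Budget

We now prove Theorem 1.3. For $c\ge1$, use a fingerprint filter. For $c<1$, put $L=\ln(1/\varepsilon)$, so that $D<n/L$. We must use $(n+D)L+o(n)$ nats.

### 5.1 Proof Intuition for Theorem 1.3

While the filter is not yet full, it has room for unusually precise fingerprints. Just before it fills, we compress most of them into a static filter. This follows the plan of the insertion-only filter of [KW24].

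Deletions from the static part are recorded as tombstones. A small random sample of the fingerprints stays uncompressed, and deletions from that sample free the space that the tombstones need.

### 5.2 Formal Proof of Theorem 1.3

Let $\gamma=5\ln L/L$ and $m=\lceil n/(\gamma^2\varepsilon)\rceil$. The tape supplies the following independent objects:

- a random function $f:U\to[m]$;
- a set $T\subseteq[m]$ containing each element independently with probability $\gamma$;
- for each $i\ge1$, a set $B_i\subseteq[m]$ containing each element independently with probability $(1-4\gamma)\varepsilon$, and a random function $g_i:[m]\to[\lceil n/\gamma\rceil]$.

**The construction.** At first, store the multiset $Q=f(S)$, and answer queries from it. When $|S|$ first reaches $\lceil(1-\gamma)n\rceil$, perform a **freeze**. Let $P$ be the set of distinct fingerprints in $Q$ outside $T$, and remove one copy of each from $Q$. Store the first index $i$ such that $P\subseteq B_i$ and $g_i$ is injective on $P$. Start an empty tombstone set $Z$. From then on:

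- To insert $x$, add $f(x)$ to $Q$.
- To delete $x$, remove one copy of $f(x)$ from $Q$ if possible. Otherwise add $g_i(f(x))$ to $Z$.
- Accept $x$ if $f(x)\in Q$, or if $f(x)\in B_i$ and $g_i(f(x))\notin Z$.

If the state ever exceeds the space bound, accept everything from then on.

The multiset $f(S)$ always equals $Q$ together with $\{p\in P:g_i(p)\notin Z\}$. Hence there are no false negatives.

**Three likely events.** Each of the following fails with probability at most $\gamma\varepsilon$.

1. *$|P|\ge(1-4\gamma)n$.* By Markov's inequality, there are more than $\gamma n$ colliding pairs with probability at most $\gamma\varepsilon/2$. A Chernoff bound gives the same estimate for more than $2\gamma n$ distinct fingerprints falling in $T$.

2. *$\ln i\le|P|L+O(\gamma n)$.* Each candidate index succeeds independently with probability at least $p_0=((1-4\gamma)\varepsilon)^{|P|}e^{-\gamma n}$. So $i>\lceil2L/p_0\rceil$ has probability at most $e^{-2L}$.

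3. *At all times, $d-t\ge\gamma t/2-16L$, where $d$ counts the deletions since the freeze and $t=|Z|$.* List the distinct fingerprints deleted since the freeze, in order of first deletion. This list is independent of $T$. Except with probability $\sum_{j>32L/\gamma}e^{-\gamma j/8}\le\gamma\varepsilon$, every prefix of length $j$ has at least $\gamma j/2-16L$ entries in $T$. Those deletions create no tombstones, and $t$ is at most the current length of the list.

**Space.** A multiset of $q\le n$ fingerprints takes at most $qL+q\ln\frac{4en}{\gamma^2q}$ nats. Before the freeze, this is at most $nL-5n\ln L+2n\ln L+O(n)\le nL$.

After the freeze, suppose that the three events hold. Since $|S|\le n+D-d$,
$$|Q|=|S|-|P|+t\le n+D-|P|-\gamma t/2+16L\le6\gamma n.$$
Thus $Q$ takes $|Q|L+o(n)$ nats. The set $Z$ takes at most $t\ln\frac{2en}{\gamma t}$ nats, and
$$t\ln\frac{2en}{\gamma t}-\frac{\gamma tL}2\le t\ln\frac{2e\gamma n}{t}\le2\gamma n.$$
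Adding the index $i$ and $O(\log n)$ bits for the sizes gives $(n+D)L+16L^2+o(n)=(n+D)L+o(n)$ nats.

**False positives.** The space bound is exceeded with probability at most $3\gamma\varepsilon$. An absent key $x$ shares a fingerprint with a present key with probability at most $\gamma^2\varepsilon$.

Otherwise, $x$ can be accepted only if $f(x)\in B_i\setminus P$, because every element of $P$ outside $f(S)$ has a tombstone. The choice of $i$ ignores elements outside $P$, so this has probability at most $(1-4\gamma)\varepsilon$. The three probabilities sum to at most $\varepsilon$. ∎

## 6 Open Questions

**Constant error rates.** Lemma 3.3 relies on one item costing much more than the redundancy per item. It therefore does not give sharp bounds at constant $\varepsilon$. Theorem 1.1 suggests another route for small constant $\varepsilon$: extract a hash function, and show that every deviation from it costs more than it saves. This would require a much more precise version of the theorem.

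**The transition window.** For $c=\Theta(1)$, Theorems 1.2 and 1.3 differ by a factor of at most two. What is the exact redundancy? Does it reach $n\log e-o(n)$ at a finite value of $c$?

## References

- [BHK+26] G. E. Blelloch, Y. Hu, W. Kuszmaul, T. Li, and R. Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. arXiv:2608.06066, 2026.
- [CFG+78] L. Carter, R. Floyd, J. Gill, G. Markowsky, and M. Wegman. Exact and approximate membership testers. STOC 1978.
- [CSY26] Q. Chen, Z. Shen, and Z. Yu. Beyond the static barrier for ordinary dynamic approximate membership. arXiv:2608.22413, 2026.
- [FKN02] E. Friedgut, G. Kalai, and A. Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. *Advances in Applied Mathematics* 29, 2002.
- [HKLZ26] Y. S. Hu, W. Kuszmaul, J. Liang, and R. Zhou. Tight lower bounds for value-dynamic retrieval. arXiv:2611.36873, 2026.
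- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.
- [KLZ25] W. Kuszmaul, J. Liang, and R. Zhou. Fingerprint filters are optimal. FOCS 2025. arXiv:2510.18129.
- [KW24] W. Kuszmaul and S. Walzer. Space lower bounds for dynamic filters and value-dynamic retrieval. STOC 2024.
- [LP13] S. Lovett and E. Porat. A space lower bound for dynamic approximate membership data structures. *SIAM Journal on Computing* 42, 2013.
- [Rad97] J. Radhakrishnan. An entropy proof of Bregman's theorem. *Journal of Combinatorial Theory, Series A* 77, 1997.
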